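# A Sum-of-Squares Framework for Bounded-Loss Combinatorial Market Makers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how much subsidy a computationally bounded market maker needs to keep a combinatorial prediction market liquid. There are $n$ binary events, and traders may buy or sell bets on any $k$ of them. For every fixed $k\ge2$ and every level $1\le\ell\le n$, we construct a cost-function market maker that has liquidity $\rho$ in all such bets, runs in time $\exp(O(\ell\log(en/\ell)))$, and loses at most
$$O\big(\rho\, n\,(n/\ell)^{k/2-1}\log(en/\ell)\big)$$
whatever the traders do. In polynomial time the loss is $O(\rho n^{k/2}\log n)$, where earlier methods give exponent $\lceil k/2\rceil$. We prove that the exponent is optimal along the whole tradeoff. This holds for arbitrary history-dependent market makers under the noisy XOR hypothesis, and unconditionally for market makers that hedge against sum-of-squares relaxations. Under the same hypothesis, the subsidy exponent of a Boolean betting language is determined by its Fourier degree. The construction also gives an efficient online algorithm with regret $\tilde O(\sqrt{Tn^{k/2}})$ for adversarial $k$-ary constraints, including odd $k$.

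## 1 Introduction

A prediction market turns private opinions into public probabilities. It can do so only if an informed trader finds a counterparty, and this becomes unlikely as the list of securities grows. Consider a forecaster who follows $n$ elections or games and wants to learn how they move together. She might list every *parlay* on three of them, a security paying \$1 when three named results all occur. There are on the order of $n^3$ such securities, and most will never attract both a buyer and a seller.

An automated market maker quotes every price itself, at the expense of a sponsor. Chen and Pennock [2007] made the sponsor's problem precise. They measured liquidity by the inverse slope of the price function, and they bounded from below the worst-case loss that a given liquidity entails. Their market makers keep one coordinate per outcome. A combinatorial market has $2^n$ outcomes, so the sponsor must also budget for running time.

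The two familiar designs lie at opposite extremes. The logarithmic market scoring rule (LMSR) of Hanson [2003] gives every bet liquidity $\rho$ for a loss of $O(\rho n)$, but pricing it is #P-hard even for two-leg parlays [Chen et al., 2008]. Separate markets for the $k$-leg parlays are easy to run, but can lose on the order of $\rho n^k$. Intermediate designs restrict the securities [Dudík et al., 2021, Hossain et al., 2025], tolerate some arbitrage [Dudík et al., 2012, Abernethy et al., 2013], give up a running-time guarantee [Kroer et al., 2016], or model the outcomes or the order flow [Rana et al., 2026, Moshrefi et al., 2026]. The best efficient worst-case guarantee we know of comes from online matrix prediction. If the bets are arranged in a matrix, the regularizers of Hazan et al. [2012] and Christiano [2014] give loss $\tilde O(\rho n^{\lceil k/2\rceil})$.

We find the three-way tradeoff among liquidity, loss, and time. For fixed $k\geq 2$ and liquidity $\rho$, it is as follows.

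| Time per trade | Worst-case loss |
|---|---|
| polynomial | $O(\rho\, n^{k/2}\log n)$ |
| $\exp(O(n^\theta))$, $0<\theta<1$ | $\tilde O(\rho\, n^{k/2-\theta(k/2-1)})$ |
| $\exp(O(n))$ | $O(\rho n)$ |

For even $k$, the first row follows from the work just cited. The last row is attained by LMSR. To our knowledge the first row is new for every odd $k$, and the second is new for every $k\ge3$.

In Section 3, we develop the regularizer behind these bounds. It borrows from algorithms that refute random parity constraints, where the same tradeoff appears [Raghavendra et al., 2017, Guruswami et al., 2022, Hsieh et al., 2023, Schmidhuber and Hastings, 2026]. We use three ideas from that literature: the Kikuchi matrices of Wein et al. [2019], in the tensor-power form of Hastings [2020]; the Cauchy–Schwarz step for odd $k$ [Coja-Oghlan et al., 2007, Barak and Moitra, 2016]; and the thresholds in the hypergraph decomposition of Guruswami et al. [2022]. Those algorithms see all constraints in advance and then group them. A market maker must commit to one convex function before the first order, and that function must be smooth at every state an adversary can reach. Our main technical contribution is a nested family of convex functions that does the grouping implicitly.

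In Section 4, we turn the regularizer into a cost function and prove the main theorem. In Section 5, we give the matching lower bounds. Section 6 concludes. Complete proofs are in the Appendix.

## 2 Background

An outcome is a vector $\omega\in\{-1,1\}^n$. A *security* is a function $f(\omega)$ giving the payoff per share. It has a unique expansion $f=\sum_S\hat f(S)\,\omega_S$, where $\omega_S=\prod_{i\in S}\omega_i$, and its *degree* is the largest $|S|$ that appears. Let
$$\mathcal F_k=\Big\{f:\ \deg f\le k,\ \sum_{S\ne\emptyset}|\hat f(S)|\le1\Big\}.$$
This class contains all parlays with at most $k$ legs and all parity bets $(1+\omega_S)/2$ with $|S|\le k$. By Parseval's identity, any $[0,1]$-valued function of $r$ events with degree at most $k$ lies in $2^{r/2}\mathcal F_k$. We treat $k$ as a constant.

A market maker quotes a charge $c(f,a)$ for $a$ shares of $f$, where $a<0$ denotes a sale. Its *worst-case loss* is the supremum of payout minus revenue over all outcomes and all trade sequences.

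**Definition 1.** *A market maker has liquidity $\rho$ in $f$ if, after every history and for every $a>0$,*
$$c(f,a)+c(f,-a)\le a^2/\rho .$$

Thus the bid-ask spread on an order of size $a$ is at most $a/\rho$ per share. A *cost-function* market maker records its total liability $q$, itself a function of $\omega$, and charges $c(f,a)=C(q+af)-C(q)$. For convex $C$, Definition 1 says that $a$ shares move the price by at most $|a|/\rho$. For twice differentiable $C$, it says that the instantaneous liquidity of Chen and Pennock [2007] is always at least $\rho$.

A *pseudo-distribution of degree $D$* is a linear functional $\mu$ on functions of degree at most $D$ such that $\mu[1]=1$ and $\mu[g^2]\ge0$ whenever $\deg g\le D/2$. Evaluation at an outcome is one example. These functionals form the sum-of-squares relaxation of the set of probability distributions.

## 3 Sum-of-Squares Market Makers

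Fix $2\le k\le n$ and $1\le\ell\le n$. Append to $\omega$ a further $k$ coordinates that always equal $1$, and put
$$\nu=n+k,\qquad N=\nu/\ell,\qquad m=k\ell .$$
Every monomial of degree at most $k$ is now $\omega_S$ for some $k$-element set $S\subseteq[\nu]$. Throughout this section, $S$ denotes such a set, and $I$ and $J$ denote nonempty subsets of $[\nu]$ with at most $k$ elements.

Let $K$ be the compact convex set of pseudo-distributions of degree $2m$. Whenever $\mu+\delta$ and $\mu-\delta$ lie in $K$, write
$$\Delta F=F(\mu+\delta)+F(\mu-\delta)-2F(\mu).$$
We seek a function $R$ on $K$ with small range and with $\Delta R\ge\delta[\omega_S]^2$ for every $S$. The range will bound the loss, and the curvature will give the liquidity.

### 3.1 The Entropy Term

Let $\Psi(\omega)=(\omega/\sqrt\nu)^{\otimes m}$, a unit vector. The matrix $M(\mu)=\mu[\Psi\Psi^\top]$ is positive semidefinite and has trace one. It is supported on the symmetric tensors, a space of dimension $D_0=\binom{\nu+m-1}{m}$. Define
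$$H(\mu)=\log D_0+\operatorname{tr}\big(M(\mu)\log M(\mu)\big).$$
This function is continuous and convex. Since $D_0\le(e(\nu+m)/m)^m$ and $\nu/k\le n$,
$$0\le H\le\log D_0\le 2k\ell\log(en/\ell).\tag{1}$$

**Lemma 1.** *For every real $\nu^m\times\nu^m$ matrix $B$,*
$$\delta[\Psi^\top B\Psi]^2\le\tfrac12\big(\mu[\|B\Psi\|^2]+\mu[\|B^\top\Psi\|^2]\big)\,\Delta H .$$

Lemma 1 follows from the monotonicity of relative entropy. A suitable $B$ represents a monomial at the price of a factor of order $N$ for each *pair* of its variables. This settles even $k$. For odd $k$ the unpaired variable costs a full factor $N$, and we can afford only $\sqrt N$.

To recover the difference we work with polynomials. Given an array of real coefficients $Q=(Q_S)$, define
$$\tau_J=N^{\max(k/2-|J|,\,0)},\qquad Q^J=\sum_{S\supseteq J}Q_S\,\omega_{S\setminus J},\qquad E_J(Q)=\sum_{J'\supseteq J}\frac{\mu[(Q^{J'})^2]}{\tau_{J'}} .$$
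We call $E_J(Q)$ the *energy* of $Q$ at $J$. It is linear in $\mu$ and is a nonnegative quadratic form in $Q$.

**Lemma 2.** *For all $J\subseteq S$ and all $Q$,*
$$\delta[\omega_{S\setminus J}Q^J]^2\le 2^kN^{k/2}\,\tau_J\,E_J(Q)\,\Delta H .$$

The product $\omega_{S\setminus J}Q^J$ always has an even number of factors. We prove Lemma 2 by pairing each variable of $\omega_{S\setminus J}$ with a variable of $Q^J$.

### 3.2 The Nested Scoring Terms

Let $\alpha=2^{-k-4}$. We define a function $R_I$ on $K$ for each $I$, starting from $|I|=k$ and working down:
$$R_I(\mu)=\max_{Q,\lambda}\ \Big\{2\mu[\omega_IQ^I]-E_I(Q)+\sum_{J\supsetneq I}\Big(\lambda_J\big(R_J(\mu)-2\tau_J+\alpha E_J(Q)\big)-\tfrac12\tau_J\lambda_J^2\Big)\Big\}.\tag{2}$$
Here $Q$ ranges over arrays indexed by the sets $S\supseteq I$, and each $\lambda_J$ ranges over $[0,1]$.

The first two terms are a penalized quadratic score for predicting $\omega_I$ from the other events. A new order on $\omega_S$ can be absorbed by adjusting the coefficient $Q_S$. By Lemma 2, this has little effect on prices provided the energy at each $J\subseteq S$ is $O(\tau_J)$.

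The sum in (2) handles the remaining case. When the energy at $J$ is large, the maximizer sets $\lambda_J=1$, and the more specialized term $R_J$ absorbs the order instead. There are too many terms $R_J$ to include them all outright. In (2), each is used only when the energy penalty at $J$ covers its cost.

**Lemma 3.** *Each $R_I$ is continuous and convex, and $0\le R_I\le2\tau_I$. Every maximizer $(Q,\lambda)$ of (2) satisfies $E_I(Q)\le5\tau_I$. Moreover, for each $J\supsetneq I$, either $\lambda_J=1$ or $E_J(Q)\le48\cdot2^k\tau_J$.*

### 3.3 Curvature

**Lemma 4.** *For all $I\subseteq S$,*
$$\delta[\omega_S]^2\le2^k\Delta R_I+2^{4k+5}N^{k/2}\Delta H .$$

We prove Lemma 4 by downward induction on $|I|$, using the dichotomy in Lemma 3. Our regularizer is
$$R=2^k\sum_{i=1}^{\nu}R_{\{i\}}+2^{4k+5}N^{k/2}H .\tag{3}$$
Lemma 4 and the convexity of the terms give
$$\Delta R\ge\delta[f]^2\qquad\text{for all }f\in\mathcal F_k.\tag{4}$$
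Since $\nu\tau_{\{i\}}=\ell N^{k/2}$, Lemma 3 and (1) give $0\le R\le\Lambda$, where
$$\Lambda=2^{O(k)}\,n\,(n/\ell)^{k/2-1}\log(en/\ell).\tag{5}$$

## 4 Cost-Function Formulation

### 4.1 The Main Theorem

Following the duality framework of Abernethy et al. [2013], define, for $q$ of degree at most $k$,
$$C(q)=\max_{\mu\in K}\ \big(\mu[q]-\rho R(\mu)\big).\tag{6}$$
The market opens at $q=0$.

**Theorem 5** (Liquidity–Loss–Time Theorem). *For all $2\le k\le n$, $1\le\ell\le n$ and $\rho>0$, the market maker with the convex cost function (6) has the following properties.*

1. *It has liquidity $\rho$ in every security of $\mathcal F_k$.*
2. *Its worst-case loss is at most $\rho\Lambda=2^{O(k)}\rho\, n\,(n/\ell)^{k/2-1}\log(en/\ell)$.*
3. *For any set of at most $k\ell$ events, the prices of the securities on those events are expectations under a single probability distribution.*
4. *For fixed $k$, costs and prices can be computed to within $\eta$ in time $\exp(O(\ell\log(en/\ell)))$ times a polynomial in the input length and $\log(1/\eta)$.*

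The theorem makes no assumption about beliefs, order flow, or volume. Part 3 rules out arbitrage among bets that together involve at most $k\ell$ events. Arbitrage across more events may exist, and part 2 bounds its total profit. Rounding errors do not accumulate: charging differences of a fixed $\eta$-approximation to $C$ adds at most $2\eta$ to the loss.

The three rows of the table in Section 1 are the cases $\ell=1$, $\ell=\lceil n^\theta/\log n\rceil$, and $\ell=n$.

### 4.2 Relationship to Online Learning

Suppose that in round $t$ an adversary names a $[0,1]$-valued security $f_t\in\mathcal F_k$ on at most $k\ell$ events. A learner predicts $p_t\in[0,1]$, and the adversary then reveals a label $y_t\in\{0,1\}$.

**Corollary 6.** *With the time per round stated in Theorem 5, a learner who knows $T$ can guarantee, up to rounding error,*
$$\sum_{t=1}^T|p_t-y_t|-\min_\omega\sum_{t=1}^T|f_t(\omega)-y_t|\le\sqrt{2\Lambda T}.$$

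In polynomial time the regret is $O(\sqrt{Tn^{k/2}\log n})$. For $k=3$, the dimension factor $n^{3/2}$ was known for independent samples, through tensor completion [Barak and Moitra, 2016, Foster and Risteski, 2019]. Corollary 6 attains it against an adaptive adversary, for whom matrix methods give $n^2$.

## 5 Liquidity, Loss, and Running Time

We now consider general market makers, whose quotes may depend on the whole history. For securities paying between \$0 and \$1, we require only that per-share prices $c(f,a)/a$ lie in $[0,1]$. Randomization is allowed, provided the liquidity and loss guarantees hold for every realization.

A nonconstant function $P:\{-1,1\}^r\to[0,1]$ generates a *betting language*. It consists of the securities $P(\sigma_1\omega_{i_1},\dots,\sigma_r\omega_{i_r})$, for all distinct indices $i_1,\dots,i_r$ and all signs $\sigma$. Parlays are generated by the AND function.

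**Proposition 7.** *A market maker with liquidity $\rho$ in the language of $P$ has worst-case loss at least $\lfloor n/r\rfloor(\max P-\min P)^2\rho/8$.*

This is the two-outcome bound of Chen and Pennock [2007], applied to disjoint groups of events. It shows that the last row of our table is optimal, and that for $k=2$ extra time saves at most a logarithm.

### 5.1 Arbitrary Market Makers

In *noisy $k$-XOR* with bias $\zeta$, an algorithm receives independent pairs $(S_t,y_t)$, where each $S_t$ is a uniform $k$-subset of $[n]$. In the null case, each $y_t$ is a uniform sign. In the planted case, there is a hidden uniform $\omega^*$, and each $y_t$ equals $\omega^*_{S_t}$ with probability $(1+\zeta)/2$ and $-\omega^*_{S_t}$ otherwise. The task is to tell the two cases apart.

**Theorem 8.** *Let $P$ have degree $k$, and fix $0<\zeta<1$. Suppose a market maker for the language of $P$ has liquidity $\rho$ and worst-case loss $L$. Then noisy $k$-XOR can be solved with error at most $1/10$ from $O(1+L/\rho)$ samples, using two quotes and one trade per sample.*

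The reduction follows the pattern used for learning problems by Daniely et al. [2013] and Barak and Moitra [2016]. Each sample is submitted as a trade. If the samples are planted, the market maker can limit its loss only by moving prices in the direction of future trades, and that movement can be detected.

**Noisy XOR hypothesis** (for $k\ge3$ and $0\le\theta<1$). *There is a constant $0<\zeta<1$ such that, for every $\varepsilon>0$, no algorithm running in time $\mathrm{poly}(n)\exp(O(n^\theta))$ solves noisy $k$-XOR with error at most $1/10$ from $n^{k/2-\theta(k/2-1)-\varepsilon}$ samples.*

The case $\theta=0$ is a standard conjecture in the line of Feige [2002] and Alekhnovich [2003]. The general case asserts that the best known algorithms have the optimal exponent; see Schmidhuber and Hastings [2026] for these algorithms and supporting evidence.

**Corollary 9.** *Let $P$ have degree $k$, and let $0\le\theta<1$. Put $e^*=1$ if $k\le2$, and $e^*=k/2-\theta(k/2-1)$ otherwise. Consider market makers for the language of $P$ that have liquidity $\rho$ and take time $\mathrm{poly}(n,t)\exp(O(n^\theta))$ for the $t$-th quote. One of them has worst-case loss $\tilde O(\rho n^{e^*})$. None has worst-case loss $O(\rho n^{e^*-\varepsilon})$ for any $\varepsilon>0$. The last statement is unconditional for $k\le2$ and assumes the noisy XOR hypothesis for $k\ge3$.*

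For example, bets that three events do not all agree have degree two, and they can be offered in polynomial time for a nearly linear subsidy. Three-leg parlays have degree three and need $n^{3/2}$. If the hypothesis holds for all $k$, then no polynomial-time market maker can offer parlays of all lengths with loss $\rho\cdot\mathrm{poly}(n)$.

### 5.2 Market Makers Based on Relaxations

Say that a market maker's loss is *certified at degree $D$* by $L$ if it loses at most $L$ even when each security $f$ is settled at $\mu[f]$, for an arbitrary pseudo-distribution $\mu$ of degree $D$. The proof of Theorem 5 certifies its loss bound at degree $2k\ell$.

**Theorem 10.** *Fix $k\ge3$ and let $k\le D\le n$. Suppose a market maker has liquidity $\rho$ in all parity bets on $k$ events, and its loss is certified at degree $D$ by $L$. Then $L\ge\rho\, n\,(n/D)^{k/2-1}/\mathrm{polylog}(n)$.*

Theorem 10 needs no complexity assumption. It follows from the sum-of-squares lower bound of Kothari et al. [2017].

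## 6 Conclusion

We have constructed cost-function market makers for Boolean bets of any fixed degree, with running times ranging from polynomial to exponential. Their worst-case loss falls from $\tilde O(\rho n^{k/2})$ to the $O(\rho n)$ of LMSR. Each exponent along the way is optimal under the noisy XOR hypothesis, and optimal unconditionally among market makers certified by sum-of-squares.

Two gaps remain. The upper bound has a logarithmic factor that we do not know to be necessary. Our pricing algorithm also relies on the ellipsoid method, so a practical implementation would need a faster solver.

## Appendix

### Proof of Lemma 1

Write $M=M(\mu)$ and $M_\pm=M(\mu\pm\delta)$. Since $M$ is the average of $M_+$ and $M_-$,
$$\Delta H=\sum_\pm\operatorname{tr}M_\pm(\log M_\pm-\log M),$$
which is a sum of two quantum relative entropies.

Let $G=(B+B^\top)/2$, with eigenvalues $g_i$ and an orthonormal eigenbasis. In this basis let $M_\pm$ have diagonal entries $p_i\pm d_i$. If $p_i=0$ then $d_i=0$, and we omit that index. Relative entropy does not increase when both matrices are replaced by their diagonals [Lindblad, 1975]. Also $(1+x)\log(1+x)+(1-x)\log(1-x)\ge x^2$ for $|x|\le1$. Hence $\Delta H\ge\sum_id_i^2/p_i$.

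By Cauchy–Schwarz,
$$\delta[\Psi^\top B\Psi]^2=\Big(\sum_id_ig_i\Big)^2\le\Delta H\sum_ip_ig_i^2=\Delta H\cdot\mu[\|G\Psi\|^2].$$
Finally, $\tfrac12(\|B\Psi\|^2+\|B^\top\Psi\|^2)-\|G\Psi\|^2=\tfrac14\|(B-B^\top)\Psi\|^2$. This is a sum of squares of functions of degree at most $m$, so $\mu$ is nonnegative on it. ∎

### Proof of Lemma 2

Let $d=k-|J|$. If $d=0$, then $Q^J$ is constant and the left side vanishes. Otherwise write $S\setminus J=\{s_1,\dots,s_d\}$, and put $b=\lceil d/2\rceil$ and $b'=\lfloor d/2\rfloor$. Since $d\le k-1$, both $b$ and $b'$ are at most $k/2$.

*The matrix $B$.* Divide the $m$ tensor factors into $k$ groups of $\ell$. Within a group the state is $\psi^{\otimes\ell}$, where $\psi=\omega/\sqrt\nu$. Let $A_{xy}$ be $N$ times the sum, over the $\ell$ factors of a group, of the matrix $e_xe_y^\top$ acting on that factor. Then $A_{xy}^\top=A_{yx}$ and
$$A_{xy}\psi^{\otimes\ell}=\omega_y\phi_x,\qquad\text{where}\quad\phi_x=\frac{\sqrt\nu}{\ell}\sum_{h=1}^{\ell}\psi^{\otimes(h-1)}\otimes e_x\otimes\psi^{\otimes(\ell-h)} .$$
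With $\kappa=1-1/\ell$, direct computation gives
$$\langle\psi^{\otimes\ell},\phi_x\rangle=\omega_x,\qquad\langle\phi_x,\phi_{x'}\rangle=N\,\mathbf 1[x=x']+\kappa\,\omega_x\omega_{x'} .\tag{7}$$

Define the symmetric tensor $z(i_1,\dots,i_d)=Q_{J\cup\{i_1,\dots,i_d\}}/d!$ when the indices are distinct and outside $J$, and $z=0$ otherwise. Let
$$B=\sum_{i_1,\dots,i_d}z(i_1,\dots,i_d)\ A_{s_1i_1}\otimes\dots\otimes A_{s_bi_b}\otimes A_{i_{b+1}s_{b+1}}\otimes\dots\otimes A_{i_ds_d},$$
acting as the identity on the remaining groups. The first identity in (7) gives $\Psi^\top B\Psi=\omega_{S\setminus J}Q^J$.

*The norm of $B\Psi$.* The second identity in (7) gives
$$\|B\Psi\|^2=(N+\kappa)^b\sum_{i,i'}z(i)z(i')\prod_{g\le b}\omega_{i_g}\omega_{i'_g}\prod_{g>b}\big(N\,\mathbf 1[i_g=i'_g]+\kappa\,\omega_{i_g}\omega_{i'_g}\big).$$
Expand the last product, and let $u$ count the factors in which the indicator is chosen. Fix those $u$ indices to be the distinct elements of a set $U$ disjoint from $J$. Summing $z(i)$ against the remaining $\omega_{i_g}$ gives $\frac{(d-u)!}{d!}Q^{J\cup U}$. Therefore
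$$\|B\Psi\|^2=(N+\kappa)^b\sum_{u=0}^{b'}\binom{b'}{u}N^u\kappa^{b'-u}\,u!\Big(\frac{(d-u)!}{d!}\Big)^2\sum_{|U|=u,\ U\cap J=\emptyset}(Q^{J\cup U})^2 .$$
We have $N+\kappa\le2N$ and $u!\,((d-u)!/d!)^2\le1$. Since $\mu$ is nonnegative on each square,
$$\mu[\|B\Psi\|^2]\le2^d\sum_{u=0}^{b'}N^{b+u}\sum_{|U|=u,\ U\cap J=\emptyset}\mu[(Q^{J\cup U})^2].\tag{8}$$

*Comparison with the energy.* We claim that $N^{b+u}\tau_{J\cup U}\le N^{k/2}\tau_J$ for $u\le b'$. If $|J|+u\le k/2$, the left side equals $N^b\tau_J$, and $b\le k/2$. Otherwise $\tau_{J\cup U}=1$, and
$$N^{b+u}\le N^d=N^{k/2}N^{k/2-|J|}\le N^{k/2}\tau_J.$$
So (8) is at most $2^kN^{k/2}\tau_JE_J(Q)$. The same calculation applies to $B^\top$ with $b$ and $b'$ exchanged. Lemma 1 completes the proof. ∎

### Proof of Lemma 3

We use downward induction on $|I|$. Let $F(\mu;Q,\lambda)$ denote the objective in (2). Each set $J'$ has at most $2^k$ subsets, so
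$$\sum_{J\supsetneq I}E_J(Q)\le2^kE_I(Q).\tag{9}$$
By induction, $R_J\le2\tau_J$ for $J\supsetneq I$. The sum in (2) is therefore at most $E_I(Q)/16$. Cauchy–Schwarz for $\mu$ gives $\mu[\omega_IQ^I]^2\le\mu[(Q^I)^2]\le\tau_IE_I(Q)$. Hence
$$F\le2\sqrt{\tau_IE_I(Q)}-\tfrac{15}{16}E_I(Q)\le2\tau_I .$$

The choice $Q=0$, $\lambda=0$ gives $F=0$, and $F\ge0$ forces $E_I(Q)\le(32/15)^2\tau_I\le5\tau_I$. Since $E_I(Q)\ge\sum_SQ_S^2$, we may restrict the maximization to a compact set independent of $\mu$. So the maximum is attained and is continuous in $\mu$.

For fixed $(Q,\lambda)$, the objective is an affine function of $\mu$ plus a nonnegative combination of the convex functions $R_J$. Thus $R_I$ is convex.

At a maximizer, $\lambda_J$ is the point of $[0,1]$ nearest to $(R_J(\mu)-2\tau_J+\alpha E_J(Q))/\tau_J$. If $\lambda_J<1$, then $R_J\ge0$ gives $\alpha E_J(Q)<3\tau_J$, which is the stated bound. ∎

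### Proof of Lemma 4

We again use downward induction on $|I|$. Let $(Q,\lambda)$ be a maximizer of (2) at $\mu$. Collecting the energy terms gives
$$F(\mu;Q,\lambda)=2\mu[\omega_IQ^I]-\sum_{J\supseteq I}\frac{w_J}{\tau_J}\mu[(Q^J)^2]+\sum_{J\supsetneq I}\Big(\lambda_J(R_J(\mu)-2\tau_J)-\tfrac12\tau_J\lambda_J^2\Big),$$
where $w_J=1-\alpha\sum_{I\subsetneq J'\subseteq J}\lambda_{J'}$ lies in $[0,1]$.

Let $V$ be the array with $V_S=1$ and all other entries zero. Then $V^J=\omega_{S\setminus J}$ if $J\subseteq S$, and $V^J=0$ otherwise. For any real $h$ we have $R_I(\mu\pm\delta)\ge F(\mu\pm\delta;Q\pm hV,\lambda)$. Add these two inequalities and subtract $2R_I(\mu)=2F(\mu;Q,\lambda)$. Using $\omega_{S\setminus J}^2=1$, we obtain
$$\Delta R_I\ \ge\ \sum_{J\supsetneq I}\lambda_J\Delta R_J+4h\big(\delta[\omega_S]-Z\big)-2h^2W,\tag{10}$$
where
$$Z=\sum_{I\subseteq J\subseteq S}\frac{w_J}{\tau_J}\,\delta[\omega_{S\setminus J}Q^J],\qquad W=\sum_{I\subseteq J\subseteq S}\frac{w_J}{\tau_J}\le2^{k-1}.$$
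Every $\Delta R_J$ is nonnegative by Lemma 3.

*Case 1: $\lambda_J=1$ for some $J$ with $I\subsetneq J\subseteq S$.* Taking $h=0$ in (10) gives $\Delta R_I\ge\Delta R_J$. The claim follows from the inductive hypothesis for $J$.

*Case 2: there is no such $J$.* This includes the base case $I=S$. By Lemma 3, $E_J(Q)\le48\cdot2^k\tau_J$ for all $J$ with $I\subseteq J\subseteq S$. By Lemma 2, each of the at most $2^{k-1}$ terms of $Z$ has square at most $48\cdot4^kN^{k/2}\Delta H$. Hence
$$Z^2\le12\cdot16^kN^{k/2}\Delta H.$$
Taking $h=2^{1-k}(\delta[\omega_S]-Z)$ in (10) gives $(\delta[\omega_S]-Z)^2\le2^{k-2}\Delta R_I$. Therefore
$$\delta[\omega_S]^2\le2(\delta[\omega_S]-Z)^2+2Z^2\le2^{k-1}\Delta R_I+24\cdot16^kN^{k/2}\Delta H .\qquad∎$$

### Proof of Theorem 5

*Liquidity.* The function $C$ is a maximum of affine functions, so it is convex. Fix $f\in\mathcal F_k$, and write maximizers of (6) at $q\pm af$ as $\mu\pm\delta$. By (4),
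$$\begin{aligned}C(q+af)+C(q-af)&=2\big(\mu[q]-\rho R(\mu)\big)+2a\,\delta[f]-\rho\,\Delta R\\&\le2C(q)+2a\,\delta[f]-\rho\,\delta[f]^2\\&\le2C(q)+a^2/\rho .\end{aligned}$$
This is Definition 1. It also shows that $C(q+af)-a^2/(2\rho)$ is concave in $a$. So $a\mapsto C(q+af)$ is differentiable with a $(1/\rho)$-Lipschitz derivative. The price of $f$ at $q$ is $\mu_q[f]$, where $\mu_q$ is any maximizer of (6).

*Loss.* Revenue telescopes to $C(q)-C(0)$, and $C(0)\le0$. For every $\mu\in K$,
$$\mu[q]-C(q)+C(0)\le\rho R(\mu)\le\rho\Lambda .$$
Evaluation at the true outcome belongs to $K$, which proves part 2.

*Consistency.* The indicator of an assignment to at most $m$ events has degree at most $m$ and equals its own square. So $\mu_q$ gives these assignments nonnegative values that sum to one.

*Computation.* A point of $K$ is specified by its $A=\sum_{1\le i\le2m}\binom ni$ moments. Membership means that the matrix $(\mu[\omega_U\omega_{U'}])_{|U|,|U'|\le m}$ is positive semidefinite. Thus $K$ lies in $[-1,1]^A$, and by diagonal dominance it contains the unit $\ell_1$ ball. Both $A$ and $D_0$ are $\exp(O(\ell\log(en/\ell)))$. We evaluate $H$ from the eigenvalues of $M(\mu)$, written as a $D_0\times D_0$ matrix on the symmetric tensors.

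To evaluate $R_I(\mu)$ from the values $R_J(\mu)$, first maximize (2) over $\lambda$. The term for $J$ becomes
$$\tau_J\,\varphi\Big(\frac{R_J(\mu)-2\tau_J+\alpha E_J(Q)}{\tau_J}\Big),\qquad\varphi(x)=\max_{0\le\lambda\le1}\big(\lambda x-\lambda^2/2\big).$$
Here $0\le\varphi'\le1$, and $\varphi''$ is the indicator of $(0,1)$ almost everywhere. Where $\varphi''\neq0$ we have $\alpha E_J(Q)<3\tau_J$. Along a line $Q+hV$, the first derivative of $E_J$ has square at most $4E_J(Q)E_J(V)$, and its second derivative is $2E_J(V)$. So the term for $J$ has second derivative between $0$ and $14\alpha E_J(V)$.

By (9), the whole objective has second derivative between $-2E_I(V)$ and $-E_I(V)$. Also $\|V\|^2\le E_I(V)\le\nu^{O(k)}\|V\|^2$. The objective is therefore strongly concave in $Q$ with polynomial condition number, and gradient ascent reaches precision $\eta$ in $\nu^{O(k)}\log(1/\eta)$ steps.

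We compute the $R_I$ in order of decreasing $|I|$, clipping each estimate to $[0,2\tau_I]$. The value of (2) is $1$-Lipschitz in each $R_J$, so errors grow by a factor of at most $\nu^{O(k)}$ at each of the $k$ levels. Polynomially many bits of precision suffice.

These procedures give a weak membership oracle for the convex body $\{(\mu,s):\mu\in K,\ R(\mu)\le s\le\Lambda+2\}$, which has known inner and outer balls. A linear function can be maximized to precision $\eta$ over such a body in time polynomial in the dimension, the input length, and $\log(1/\eta)$ [Grötschel et al., 1988, Section 4.3]. Maximizing $\mu[q]-\rho s$ gives $C(q)$. Prices follow by finite differences, because the derivative is $(1/\rho)$-Lipschitz. ∎

### Proof of Corollary 6

Run the market with $\rho=1$ and predict the price $p_t$ of $f_t$. Then trade $\epsilon_ta$ shares of $f_t$, where $\epsilon_t=2y_t-1$. This trade costs at most $\epsilon_tap_t+a^2/2$. The loss bound gives, for every $\omega$,
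$$\sum_t\epsilon_t\big(f_t(\omega)-p_t\big)\le\Lambda/a+Ta/2 .$$
The $t$-th summand equals $|p_t-y_t|-|f_t(\omega)-y_t|$. Take $a=\sqrt{2\Lambda/T}$. ∎

### Proof of Proposition 7

Let $g=\max P-\min P$. Take $\lfloor n/r\rfloor$ securities on disjoint sets of events, and trade $\pm a$ shares of each with independent uniform signs. Each trade brings expected revenue at most $a^2/(2\rho)$. Choose the outcome so that purchased securities pay $\max P$ and sold securities pay $\min P$. Each trade then has expected payout $ag/2$. Take $a=g\rho/2$. ∎

### Proof of Theorem 8

Choose $U\subseteq[r]$ with $|U|=k$ and $\hat P(U)\ne0$. Put
$$\gamma=\zeta|\hat P(U)|,\qquad a=\gamma\rho/2,\qquad T=\big\lceil\max(8L/\rho,\,2560)/\gamma^2\big\rceil .$$
For each of $T$ samples $(S_t,y_t)$, place the elements of $S_t$ in the positions $U$, and fill the other positions with further distinct indices by a fixed rule. Draw uniform signs $\sigma$, and let $f_t$ be the resulting security. Set $\epsilon_t=\operatorname{sign}(\hat P(U))\,y_t\prod_{u\in U}\sigma_u$.

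Obtain both quotes, record the midpoint
$$\pi_t=\frac{c(f_t,a)-c(f_t,-a)}{2a}\in[0,1],$$
and trade $\epsilon_ta$ shares. By Definition 1, the charge is at most $\epsilon_ta\pi_t+a^2/(2\rho)$. Let $Y=\sum_t\epsilon_t\pi_t$.

In the null case, $\epsilon_t$ is uniform and independent of $f_t$ and of the past. So $\mathbb EY^2\le T$, and $\Pr(Y\ge\gamma T/16)\le256/(\gamma^2T)\le1/10$.

In the planted case, condition on $\omega^*$. Averaging over $\sigma$ gives $\mathbb E_\sigma[f_t(\omega^*)\prod_{u\in U}\sigma_u]=\hat P(U)\,\omega^*_{S_t}$. The variables $\epsilon_tf_t(\omega^*)$ are therefore independent, lie in $[-1,1]$, and have mean $\gamma$. By Chebyshev's inequality, their sum is at least $3\gamma T/4$ with probability at least $9/10$. In that event, the loss bound at $\omega^*$ gives
$$Y\ \ge\ \sum_t\epsilon_tf_t(\omega^*)-\frac La-\frac{Ta}{2\rho}\ \ge\ \frac{3\gamma T}4-\frac{\gamma T}4-\frac{\gamma T}4\ =\ \frac{\gamma T}4 .$$
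Compute each $\pi_t$ to within $\gamma/16$, and answer "planted" if the computed sum is at least $\gamma T/8$. ∎

### Proof of Corollary 9

For the upper bound, apply Theorem 5 with degree $\max(k,2)$, liquidity $2^r\rho$, and level $\ell=\max(r,\lceil n^\theta/\log n\rceil)$. The securities lie in $2^{r/2}\mathcal F_{\max(k,2)}$, so each has liquidity $\rho$. Their prices lie in $[0,1]$ by part 3. The lower bound is Proposition 7 for $k\le2$ and Theorem 8 for $k\ge3$. ∎

### Proof of Theorem 10

We use the following case of Kothari et al. [2017, Theorem 1.2]. Fix $k\ge3$, and draw $T=\xi n$ uniformly random constraints $\omega_{S_t}=y_t$ with $|S_t|=k$. With high probability, there is a pseudo-distribution of degree $\Omega(n/(\xi^{2/(k-2)}\log\xi))$ with $\mu[\omega_{S_t}]=y_t$ for all $t$.

Choose $\xi=(n/D)^{k/2-1}/\mathrm{polylog}(n)$ so that this degree is at least $D$. If $\xi$ is bounded by a constant, the claim already follows from Proposition 7. Otherwise, let $\mathcal G$ be the event that such a $\mu$ exists, so that $\Pr(\mathcal G)\ge1/2$.

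Trade $y_ta$ shares of $(1+\omega_{S_t})/2$ for each $t$, and let $X$ be the total revenue. By Definition 1, $\mathbb EX\le Ta^2/(2\rho)$. Settle against $\mu$ on $\mathcal G$, and against the uniform distribution otherwise. In both cases,
$$X\ge\frac a2\sum_ty_t+\frac{aT}2\mathbf 1_{\mathcal G}-L .$$
Taking expectations with $a=\rho/4$ gives $L\ge\rho T/32$. ∎
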